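# Exact threshold behavior of the 2n-spinon dynamical correlation function in the isotropic Heisenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy singularities of every multi-spinon contribution $S_{2n}$ to the dynamical correlation function of the antiferromagnetic spin-1/2 $XXX$-model. At the des Cloizeaux–Pearson threshold, $S_{2n}/S_2$ tends to a finite positive constant $c_n$ that is independent of momentum. At the antiferromagnetic point, the ratio tends instead to $\sum_{i+j=n+1}c_ic_j$, so that $S_4/S_2$ there is exactly twice its threshold value. We also obtain the leading behavior of each $S_{2n}$ near zero momentum, outside the two-spinon continuum. The proofs rest on a bound for the form factors that holds uniformly in all rapidities.

PACS: 75.10.Jm, 75.40.Gb

## I. Introduction

Neutron scattering on quasi-one-dimensional antiferromagnets measures the dynamical correlation function (DCF) $S$ of the Heisenberg chain. Experiments are now accurate enough to detect states with more than two spinons [1]. The form factors of Jimbo and Miwa [2] give an integral formula for the contribution $S_{2n}$ of any number of spinon pairs [3], but its behavior is hard to read off.

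The term $S_2$ is known in closed form [4]. It carries 72.89% of the intensity and diverges at the lower threshold as an inverse square root with a logarithmic correction [5]. The term $S_4$ was worked out in [6]. Abada, Bougourzi, Si-Lakhal and Seba [7] found numerically that its shape at low frequency resembles that of $S_2$, and asked whether this holds for all $S_{2n}$.

Caux and Hagemans [8] corrected the four-spinon region given in [7], pointing out that all sectors share the same lower boundary. They also observed numerically that $S_4$ diverges there much as $S_2$ does. Recently, McCulloch and Osborne [9] corrected the normalization of $S_4$, evaluated $S_6$ numerically, and derived the law at the *upper* edge of every sector. They suggested that soft spinon pairs account for the resemblance between sectors. At the *lower* edge, field theory gives the exponent of the total $S$ [10], but it does not resolve the spinon number. To our knowledge, no lower-edge law has been derived for any sector beyond $S_2$.

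The difficulty is that the rapidity integration is noncompact, and spinons can become soft on many different scales at once. The form factors are known to factorize when one rigid group of rapidities is sent to infinity [11,12]. That is not enough to take limits under the integral.

In this work we prove a bound that is valid on all scales simultaneously. We use it to find the leading singularity of every $S_{2n}$, with its amplitude, at the threshold and at both gapless points. This answers the question of [7] in these limits. As in [7–9], the Jimbo–Miwa formula is our starting point.

Section II recalls that formula, and Section III treats $S_2$. Section IV states and proves the results for $S_{2n}$. Section V discusses their consequences and limitations.

## II. The exact DCF in the $XXX$-model

We take $H=\frac12\sum_j\vec\sigma_j\cdot\vec\sigma_{j+1}$. This is the Hamiltonian of [7] up to a rotation of alternate spins, which shifts $k$ by $\pi$. The DCF is
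$$S(\omega,k)=\int dt\sum_j e^{i(\omega t-kj)}\,\tfrac14\langle\sigma^z_j(t)\sigma^z_0(0)\rangle=\sum_{n\ge1}S_{2n}(\omega,k),$$
and by symmetry we may take $0\le k\le\pi$. A spinon of rapidity $\beta$ has momentum and energy
$$p=2\arctan e^\beta,\qquad e=\pi\sin p=\pi\,dp/d\beta .$$
The des Cloizeaux–Pearson threshold is $\omega_l=\pi\sin k$.

The form factors are built from the functions
$$I(\rho)=\int_0^\infty\frac{dt}{t}\,\frac{\cosh2t\cos4\rho t-1}{\sinh2t\cosh t}\,e^t,\qquad z(\beta)=a^{-1}e^{-I(\beta/2\pi)/2},$$
$$\psi(\alpha)=(2\pi)^{-5/2}\,\Gamma\!\left(-\tfrac14+\tfrac{\alpha}{2\pi i}\right)\Gamma\!\left(-\tfrac14-\tfrac{\alpha}{2\pi i}\right).$$
The prefactors are chosen so that, for large real arguments,
$$z(\beta)\sim|\beta|^{1/4}e^{|\beta|/4},\qquad \psi(\alpha)\sim|\alpha|^{-3/2}e^{-|\alpha|/2}.\tag{1}$$
The constant $a$ is computed in Section III. Throughout, $\sim$ means that the ratio tends to 1, and $\langle x\rangle=1+|x|$.

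For $m$ real rapidities, with $m$ even or odd, put
$$\ell=\left\lfloor\tfrac{m-1}{2}\right\rfloor,\quad \nu=\tfrac m2-\ell,\quad Z=\prod_{i<j}z(\beta_j-\beta_i),\quad \phi(\alpha)=\prod_j\psi(\alpha-\beta_j),\quad E_b(\alpha)=e^{(2b-1-m/2)\alpha}.$$
Thus $\nu=1$ for even $m$ and $\nu=\frac12$ for odd $m$. For $J=\{j_1<\dots<j_\ell\}$, let $|J\rangle\in(\mathbb C^2)^{\otimes m}$ be the unit vector with down spins at the sites in $J$. Define
$$\Psi(V_1,\dots,V_\ell)=\sum_J|J\rangle\int_{\mathcal C^\ell}\prod_{r=1}^\ell\frac{d\alpha_r}{2\pi i}\,\phi(\alpha_r)\;P_J\,\det[V_b(\alpha_r)],\tag{2}$$
$$P_J=\prod_r\Big[\prod_{j<j_r}\big(\alpha_r-\beta_j+\tfrac{i\pi}2\big)\prod_{j>j_r}\big(\alpha_r-\beta_j-\tfrac{i\pi}2\big)\Big]\prod_{r<r'}(\alpha_r-\alpha_{r'}+i\pi).$$

The contour $\mathcal C$ passes above the poles $\beta_j+\frac{i\pi}2-2\pi iq$ and below the poles $\beta_j-\frac{i\pi}2+2\pi iq$, where $q=0,1,\dots$. We realize it as the real axis together with the suitably oriented boundary of the union of the discs of radius $\frac12$ about the points $\beta_j\pm\frac{i\pi}2$.

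With $N=2n$ rapidities and $U_b=E_{b+1}-E_b$, the formula of [2,3] reads
$$S_{2n}=2\Big(\frac a2\Big)^{2n}\!\!\int_{\beta_1<\dots<\beta_N}\prod_j\frac{d\beta_j}{\cosh\beta_j}\,\|Z\,\Psi(U_1,\dots,U_{n-1})\|^2\,\delta_{2\pi}\Big(k-\sum p_j\Big)\,\delta\Big(\omega-\sum e_j\Big).\tag{3}$$
To compare with [3], note that $\det[U_b(\alpha_r)]=\pm\prod_r2\sinh\alpha_r\prod_{r<r'}2\sinh(\alpha_r-\alpha_{r'})$. Published prefactors differ by powers of 2. We verify ours in Section IV F.

## III. The exact two-spinon DCF

For $n=1$ and $\omega_l<\omega<\omega_u=2\pi\sin\frac k2$, eq. (3) gives the known result [4,5]
$$S_2=\frac12\frac{e^{-I(\rho)}}{\sqrt{\omega_u^2-\omega^2}},\qquad\cosh\pi\rho=\sqrt{\frac{\omega_u^2-\omega_l^2}{\omega^2-\omega_l^2}}.$$
To compute $a$, put $K=e^t/(\sinh2t\cosh t)$, $K_0=\frac1{2t}+\frac12e^{-t}$ and $x=2\beta/\pi$. Then
$$-I\Big(\frac\beta{2\pi}\Big)=\int_0^\infty\!\frac{dt}t(1-\cos xt)K_0+\int_0^\infty\!\frac{dt}t(K-K_0)-\int_0^\infty\!\frac{dt}t(K\cosh2t-K_0)\cos xt .$$
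The first integral equals $\frac\pi4x+\frac14\ln(1+x^2)$. The third tends to zero as $x\to\infty$, by an integration by parts.

For the second, expand $K$ in powers of $e^{-2t}$. The Mellin transform of $K-K_0$ is then $\Gamma(s)\{2^{-s}[\zeta(s)+\eta(s)+2\eta(s-1)]-\frac12\}$, where $\eta(s)=(1-2^{1-s})\zeta(s)$. Its value at $s=0$ is $-\frac{13}6\ln2-6\zeta'(-1)$. This proves the first relation in (1), with
$$a^2=2^{-5/3}\pi^{-1/2}e^{-6\zeta'(-1)}\approx0.4795 .$$

Now write
$$\Omega=\omega^2-\omega_l^2,\qquad\Lambda=\ln(1/\Omega).$$
The singularities found in [5], at the threshold and at $(\omega,k)=(0,\pi)$, both take the form
$$S_2\sim a^2\sqrt{\Lambda/\Omega}.\tag{4}$$

## IV. The exact $2n$-spinon DCF

### A. Statement of the results

Define
$$u_m=e^{\frac\nu2\sum\beta_j}\,Z\,\Psi(E_1,\dots,E_\ell),\qquad f_m=\frac{u_m}{\sum_je^{\beta_j}}\quad(m\text{ even}).\tag{5}$$
A common shift of the rapidities by $t$ multiplies $u_m$ by $e^{\nu^2t}$. Hence the following integrands depend only on the gaps $g_j=\beta_{j+1}-\beta_j\ge0$:
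$$c_n=a^{2n-2}\int\frac{\|u_{2n-1}\|^2}{\big(\sum_je^{\beta_j}\big)^{1/2}}\,dg_1\cdots dg_{2n-2},\qquad w_n=a^{2n}\int\|f_{2n}\|^2\,dg_1\cdots dg_{2n-1}.\tag{6}$$
In particular, $c_1=1$.

**Theorem.** *For every $n\ge1$, the constants $c_n$ and $w_n$ are finite and strictly positive, and the following laws hold.*

*(i) For fixed $0<k<\pi$ and $\omega\downarrow\omega_l$,*
$$S_{2n}\sim a^2c_n\sqrt{\Lambda/\Omega}.\tag{7}$$

*(ii) For $(\omega,k)\to(0,\pi)$ with $(\omega-\omega_l)/\omega^3\to\infty$,*
$$S_{2n}\sim a^2\Big(\sum_{i+j=n+1}c_ic_j\Big)\sqrt{\Lambda/\Omega}.\tag{8}$$

*(iii) For $n\ge2$ and $(\omega,k)\to(0,0)$ with $k\ne0$ and $(\omega-\omega_l)/\omega^3\to\infty$,*
$$S_{2n}\sim\Big(\sum_{i+j=n}w_iw_j\Big)\frac{\pi k^2}{\Omega\Lambda^2}.\tag{9}$$

The condition in (ii) and (iii) holds along every ray inside the cone above the gapless point. In the proofs, $C$ denotes constants that depend only on the number of spinons, and $\asymp$ means that the ratio is bounded above and below by such constants.

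### B. Rotation of the contours

Put $\chi_\pm(\alpha)=e^{\alpha/2}\pm ie^{-\alpha/2}$. The reflection formula for $\Gamma$ gives
$$\psi(\alpha)\chi_\pm(\alpha)=-(2\pi)^{-3/2}e^{\pm i\pi/4}\,\frac{\Gamma(-\frac14\pm\frac\alpha{2\pi i})}{\Gamma(\frac54\pm\frac\alpha{2\pi i})}.\tag{10}$$
By Stirling's formula, this is $\sim\alpha^{-3/2}$ in the half-plane $\pm\operatorname{Im}\alpha\ge0$. Dividing by $e^\alpha\pm i$ shows that $\psi(\alpha)e^{-\alpha/2}$ is $O(\langle\alpha\rangle^{-3/2})$ for $\operatorname{Re}\alpha\le-1$, and is $\sim(-\alpha)^{-3/2}$ as $\operatorname{Re}\alpha\to-\infty$.

For $2r\le m$, define
$$W_r^\pm=\prod_{j\le2r}\chi_\pm(\alpha-\beta_j)\prod_{j>2r}e^{(\beta_j-\alpha)/2},\qquad W_r=\frac{W_r^+-W_r^-}{2i}.$$
Expanding the products shows that $W_r$ equals $\lambda_rE_r$ plus a combination of $E_1,\dots,E_{r-1}$, where
$$\lambda_r=\Big(\sum_{j\le2r}e^{\beta_j}\Big)\exp\Big(\tfrac12\sum_{j>2r}\beta_j-\tfrac12\sum_{j\le2r}\beta_j\Big).\tag{11}$$

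**Lemma 1.** *Let $Q$ be a polynomial of degree at most $m+\ell-2$. Let $y$ be real, at distance at least 1 from every $\beta_j$, and smaller than every $\beta_j$ with $j>2r$. Then*
$$\int_{\mathcal C}\phi\,Q\,W_r\,d\alpha=\int_{\mathcal C\cap\{\operatorname{Re}\alpha>y\}}\phi\,Q\,W_r\,d\alpha-\frac1{2i}\int_{y-i\infty}^{y+i\infty}\phi\,Q\,W_r^\pm\,d\alpha,\tag{12}$$
*where $\pm$ is the sign of $\operatorname{Im}\alpha$.*

*Proof.* By (10), $\phi W_r^+$ has no poles above $\mathcal C$ in $\operatorname{Re}\alpha\le y$, and $\phi W_r^-$ has none below it. In these regions the two integrands are $O(|\alpha|^{-2-\nu})$. We can therefore rotate the part of $\mathcal C$ to the left of $y$ upward for $W_r^+$ and downward for $W_r^-$. ∎

Since $P_J$ has degree $m+\ell-2$ in each variable, the lemma applies to every integration in (2). We call the first term on the right of (12) the *tail*.

Take $m=2r=N$ and let $y\to\infty$. Both terms in (12) vanish, so $\Psi=0$ whenever one of its arguments is $W_n$. This is Smirnov's null cycle; see [13]. The $E_b$ span a space of dimension $n$, and $\Psi$ is alternating in its $n-1$ arguments. It follows that
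$$Z\,\Psi(V_1,\dots,V_{n-1})=\det(V_1,\dots,V_{n-1},W_n)\,f_N,\tag{13}$$
where the determinant is taken in the basis $E_1,\dots,E_n$. The choice $V_b=E_b$ identifies the vector on the right as $f_N$.

For $V_b=U_b$, the determinant is, up to sign,
$$W_n(0)=\sin\Big(\tfrac12\sum p_j\Big)\prod_j\sqrt{2\cosh\beta_j}.$$
Hence (3) becomes
$$S_{2n}=2a^{2n}\sin^2\frac k2\int_{\beta_1<\dots<\beta_N}d^N\beta\,\|f_N\|^2\,\delta_{2\pi}\Big(k-\sum p_j\Big)\,\delta\Big(\omega-\sum e_j\Big).\tag{14}$$
This reduction to a shift-invariant kernel appears in [9] for up to six spinons. Up to phases and conventions, $f_m$ and the $u_m$ with odd $m$ are the form factors of the current potential and of the kink field in the $SU(2)$ Thirring model [11,12].

### C. A uniform bound

The next estimate is the main new ingredient.

**Lemma 2.** *For all $\beta_1\le\dots\le\beta_N$,*
$$\|f_N\|\le C\prod_{j\ \mathrm{odd}}\langle g_j\rangle^{1/4}e^{-g_j/4}\prod_{j\ \mathrm{even}}\langle g_j\rangle^{-1}.\tag{15}$$

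*Proof.* By (11) and (13),
$$f_N=\frac{Z\,\Psi(W_1,\dots,W_{n-1})}{\lambda_1\cdots\lambda_n}.$$
Use $\sum_{j\le2r}e^{\beta_j}\ge e^{\beta_{2r}}$ in (11) and collect the coefficient of each $\beta_j$. With (1), this gives
$$\frac Z{\lambda_1\cdots\lambda_n}\le C\prod_{i<j}x_{ij}^{1/4}\prod_{j\ \rm odd}e^{-g_j/4},\tag{16}$$
where $x_{ij}=|\beta_i-\beta_j|+|i-j|$, so that $x_{ij}\asymp\langle\beta_i-\beta_j\rangle$ for $i\ne j$.

Expand the determinant in $\Psi$, and call $\alpha_r$ the variable that carries $W_r$. Choose $y_r$ at most $2N+1$ to the left of $\frac12(\beta_{2r}+\beta_{2r+1})$ and at distance at least 1 from all rapidities. This is possible because the excluded set has length at most $2N$. Apply Lemma 1 to each $\alpha_r$.

On the vertical lines $\alpha_r=y_r+it_r$, every term is bounded by $CR$, where
$$R=\prod_{r,j}\langle\alpha_r-\beta_j\rangle^{-1/2}\prod_{r<r'}\langle\alpha_r-\alpha_{r'}\rangle\prod_r\frac1{\min_j\langle\alpha_r-\beta_j\rangle}.$$

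On a tail the same bound holds with an extra factor $Ce^{-g_{2r}/2-v}$, where $v=\operatorname{Re}\alpha_r-y_r$. This is because the leading exponentials of $W_r^+$ and $W_r^-$ cancel to the right of $\beta_{2r}$. The elementary inequality
$$\langle x+x'\rangle^b\le\langle x\rangle^b\langle x'\rangle^{|b|}\tag{17}$$
shows that moving $\alpha_r$ from the tail to $y_r$ changes $R$ by at most a factor $C\langle v\rangle^C$. The loops of $\mathcal C$ have bounded total length. So integration over a tail is bounded by $Ce^{-g_{2r}/2}$ times evaluation at $t_r=0$.

It remains to estimate $R$ on the vertical lines, where
$$\langle\alpha_r-\beta_j\rangle\asymp\max(x_{j,2r},x_{j,2r+1})+|t_r| .$$
For $r<r'$, put $D=x_{2r,2r'+1}$, $A=x_{2r,2r'}$ and $B=x_{2r+1,2r'+1}$. Five factors of $R$ link $(\alpha_r,\beta_{2r},\beta_{2r+1})$ to $(\alpha_{r'},\beta_{2r'},\beta_{2r'+1})$. Their product is at most
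$$\frac{C\,(D+|t_r|+|t_{r'}|)}{\big[(A+|t_r|)(D+|t_r|)(B+|t_{r'}|)(D+|t_{r'}|)\big]^{1/2}}\le\frac C{\sqrt{AB}}.$$
Here we used $A+|t|\ge A(1+|t|/D)$, the same inequality for $B$, and $D+|t|+|t'|\le D(1+|t|/D)(1+|t'|/D)$.

The factors linking $\alpha_r$ to $\beta_1$ and $\beta_N$ give at most $C(x_{1,2r+1}x_{2r,N})^{-1/2}$. Those linking it to $\beta_{2r}$ and $\beta_{2r+1}$, together with the minimum, give at most $C(\langle g_{2r}\rangle+|t_r|)^{-2}$. Altogether,
$$R\le C\prod_r\big(\langle g_{2r}\rangle+|t_r|\big)^{-2}\prod_{\substack{i<j\\ j-i\ \rm even}}x_{ij}^{-1/2}.$$
Integration over the $t_r$ produces the factors $\langle g_{2r}\rangle^{-1}$ in (15).

The remaining powers, including those in (16), are the fourth root of
$$\prod_{\substack{i<j\\ j-i\ \rm odd}}x_{ij}\Big/\prod_{\substack{i<j\\ j-i\ \rm even}}x_{ij}=\prod_{j\ \rm odd}x_{j,j+1}\prod_{\substack{i<j\\ i,j\ \rm odd}}\frac{x_{i,j+1}\,x_{i+1,j}}{x_{ij}\,x_{i+1,j+1}}.$$
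The $x_{ij}$ are the distances between the ordered points $\beta_j+j$, so each of these cross-ratios is at most 1. This proves (15). ∎

The right side of (15) is square integrable in all the gaps, so $w_n$ is finite.

### D. Separation into two groups

Cluster formulas of the following kind are due to Smirnov [11] and to Babujian, Foerster and Karowski [12]. We derive them because we need their constants. Let $\Sigma^-$ be the total spin-lowering operator, and let $\beta^*=(-\beta_m,\dots,-\beta_1)$.

**Lemma 3.** *Fix groups $\beta$ and $\beta'$ of $m$ and $m'$ rapidities, and let $L\to\infty$. If $m$ and $m'$ are odd, then*
$$L^{-1/4}e^{L/4}\,\|f_{m+m'}(\beta,\beta'+L)\|\to\|u_m(\beta)\|\,\|u_{m'}(\beta'^*)\|.\tag{18}$$
*If $m$ is even then, up to a constant phase,*
$$L\,u_{m+m'}(\beta-L,\beta')\to\tfrac12\big(\nu'\,\Sigma^-\otimes1-1\otimes\Sigma^-\big)\,f_m(\beta)\otimes u_{m'}(\beta').\tag{19}$$

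*Proof.* Primed quantities refer to the right group. Let $X$ and $X'$ be the sums of the rapidities in the two groups, including the displacement. Expand the determinant in (2). As specified below, we assign $\ell$ variables to the left group and $\ell'$ to the right, and measure each from its own group.

Apply (1) to all factors linking the two sides. A term loses a factor $1/L$ if the site $j_r$ of a variable lies in the other group. In the remaining terms, $P_J$ factorizes, and up to a constant sign the linking factors give
$$L^{mm'/4-\ell m'/2-\ell'm/2+\ell\ell'}\,e^{(\nu X'-\nu'X)/2}=L^{\nu\nu'}e^{(\nu X'-\nu'X)/2}.\tag{20}$$
They also supply $e^{m'\alpha/2}$ for each left variable and $e^{-m\alpha/2}$ for each right variable.

The limit can be taken under the integrals. Indeed, $|\psi(\alpha-\beta_j)|\le C\langle\alpha-\beta_j\rangle^{-3/2}|e^{\pm(\alpha-\beta_j)/2}|$ on $\mathcal C$ for either sign. By (17), the powers in the linking factors are dominated by a fixed polynomial once (20) is removed. With the assignments below, the factors within each group decay exponentially in every variable.

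*Odd case.* In (13), take all the $E_b$ except $E_{\ell+1}$. The determinant is, up to sign, the coefficient of $E_{\ell+1}$ in $W_n$. This is $\pm e^{-(X+X')/2}$ times the $m'$-th elementary symmetric function of the $e^{\beta_j}$, and so is $\sim\pm e^{(X'-X)/2}$.

Assign the variables with $b\le\ell$ to the left and the others to the right. The left variables then carry the functions $E_1,\dots,E_\ell$ of their own group. The right variables carry the functions $E_{\ell'}(-\alpha),\dots,E_1(-\alpha)$ of theirs. Reflecting all $\alpha$ and $\beta$ and reversing their labels preserves the form of (2). Dividing (20) by the determinant leaves $L^{1/4}e^{(X-X')/4}$, which gives (18).

*Even case.* Let $m=2r$. In (5), replace $E_r$ by $W_r/\lambda_r$, which does not change $\Psi$. Assign the variables with $b<r$ to the left and those with $b>r$ to the right. Each group then carries its own functions $E_b$. The exponentials in (5), (11) and (20) combine into the prefactors of $f_m\otimes u_{m'}$.

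Apply Lemma 1 with $y=-L/2$ to the remaining variable $\alpha$. Its tail is exponentially small. On the vertical line put $\alpha=L(x-1)$. This variable can lower any spin $j$, with a factor $1/(\alpha-\beta_j)$. Its position among the other variables does not matter, because the sign of the cofactor cancels the sign from $\prod(\alpha_r-\alpha_{r'}+i\pi)$.

By (10), up to a phase, the variable $\alpha$ therefore contributes
$$\frac{L^{-1-\nu'}}2\int_{\operatorname{Re}x=1/2}\frac{dx}{2\pi i}\,\frac1{x(1-x)^{\nu'}}\Big[\frac{\Sigma^-\otimes1}x-\frac{1\otimes\Sigma^-}{1-x}\Big].$$
Before the limit is taken, the integrand is dominated in $x$ by a multiple of $|x|^{-2-\nu'}$. The residue at $x=0$ is $\nu'\Sigma^-\otimes1-1\otimes\Sigma^-$. Together with the factor $L^{\nu'}$ from (20), this gives (19). ∎

The lemma has three consequences.

First, (18) with $m'=1$, combined with (15), bounds the integrand of $c_n$ by an integrable function of the gaps. Hence $c_n$ is finite.

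Second, $u_1$ and $u_2$ are not identically zero. The two terms in (19) are orthogonal, and the first is nonzero for $m=2$ whenever $f_2\otimes u_{m'}$ is. By induction, no $u_m$ vanishes identically on ordered rapidities. By continuity, $c_n>0$ and $w_n>0$.

Third, the integrals (2) are highest-weight vectors of $su(2)$ ([14]; Theorem 1 of [13]). So $f_m$ has spin 1, and $\|\Sigma^-f_m\|^2=2\|f_m\|^2$. For even $m$ and $m'$, eq. (19) then gives
$$L\,\|f_{m+m'}(\beta,\beta'+L)\|\to\|f_m(\beta)\|\,\|f_{m'}(\beta')\|.\tag{21}$$

### E. Integration over phase space

*Proof of (i).* On $[0,\pi]^N$ we have $\sum\sin p_j\ge|\sin\sum p_j|$, with equality only if at most one $p_j$ lies in $(0,\pi)$. Put $\epsilon=\omega-\omega_l$. By compactness, as $\epsilon\to0$ one spinon has momentum near $k$, some number $m$ have momentum near 0, and the remaining $m'$ have momentum near $\pi$. Momentum conservation makes $m'$ even, so $m$ is odd.

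Let $s$ be the sum of $e^{\beta_j}$ over the group near 0, and $s'$ the sum of $e^{-\beta_j}$ over the group near $\pi$. The momentum delta function fixes $\beta_{m+1}$ and gives a factor $\sim1/\sin k$. Then
$$\epsilon=4\pi\Big(s\sin^2\frac k2+s'\cos^2\frac k2\Big)\big(1+O(s+s')\big).$$
This expansion is uniform in the gaps within the groups, and it can be differentiated with respect to the common scale of $s$ and $s'$. Integrating the energy delta function over the logarithm of that scale gives a factor $\sim1/\epsilon$.

Suppose that $m'>0$. Put $\tau=\ln(s/s')$ and $\tau_\pm=\max(\pm\tau,0)$. Then $g_m=\Lambda+\tau_-+O(1)$ and $g_{m+1}=\Lambda+\tau_++O(1)$. By (15), the contribution to (14) is at most a constant times
$$\epsilon^{-1/2}\int d\tau\,\frac{(\Lambda+\tau_-)^{1/2}e^{-\tau_-/2}}{(\Lambda+\tau_+)^2}=O(\epsilon^{-1/2}\Lambda^{-1/2}).$$
This is smaller than (7) by a factor $1/\Lambda$.

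Now let $m'=0$. Write $\beta_j=\hat\beta_j+\ln s$ for $j<N$, so that $\sum e^{\hat\beta_j}=1$. Put $L=\beta_N-\ln s$. Then $e^{-L}\sim s\cot\frac k2$, $L\sim\Lambda$, and $L\le g_{N-1}\le L+\ln N$.

By (15), $L^{-1/2}e^{L/2}\|f_N\|^2$ is dominated by an integrable function of the other gaps. By (18), it converges to $\|u_{N-1}(\hat\beta)\|^2$. Therefore
$$S_{2n}\sim\frac{2a^2c_n\sin^2\frac k2}{\epsilon\sin k}\Bigg(\frac{\Lambda\,\epsilon\cot\frac k2}{4\pi\sin^2\frac k2}\Bigg)^{1/2}=a^2c_n\sqrt{\frac\Lambda{2\pi\epsilon\sin k}}.$$
Since $\Omega\sim2\pi\epsilon\sin k$, this is (7).

*Proof of (ii) and (iii).* Now every spinon has momentum near 0 or $\pi$. Define $m,m',s,s'$ as before, with $m+m'=N$. In case (ii), $m$ and $m'$ are odd, and we put $\kappa=k-\pi$. In case (iii) they are even, and we put $\kappa=k$.

The conservation laws read
$$\frac\omega\pi+\kappa=4s+O(\omega^3),\qquad\frac\omega\pi-\kappa=4s'+O(\omega^3).$$
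The errors are uniform in the gaps within the groups, and their derivatives in $s$ and $s'$ are $O(\omega^2)$.

By hypothesis, both left sides are much larger than $\omega^3$. Hence neither group is empty. For each choice of the gaps within the groups there is exactly one solution $(s,s')$, and it satisfies
$$16\pi^2ss'\sim\Omega,\qquad\Big|\frac{\partial(\kappa,\omega)}{\partial(s,s')}\Big|\to8\pi .$$
The measure is $d^N\beta=(ss')^{-1}ds\,ds'\prod_{j\ne m}dg_j$, so (14) becomes
$$S_{2n}\sim\frac{4\pi a^{2n}\sin^2\frac k2}\Omega\sum_m\int\|f_N\|^2\prod_{j\ne m}dg_j .$$

Put $L=-\ln(ss')\sim\Lambda$. Then $L\le g_m\le L+2\ln N$, and (15) again justifies dominated convergence.

- For $m=2i-1$ and $m'=2j-1$, eq. (18) shows that the integral is $\sim a^{2-2n}c_ic_j\sqrt{\Lambda\Omega}/4\pi$.
- For $m=2i$ and $m'=2j$, eq. (21) shows that it is $\sim a^{-2n}w_iw_j/\Lambda^2$.

Summing over $m$ gives (8) and (9). ∎

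### F. The normalization and the four-spinon constant

To check the prefactor in (3), replace $a^{2n}$ by an unknown $\gamma_n^2$. The spin form factor $F_N$ is then proportional to $\gamma_n\sin\frac k2\,f_N$. The two-spinon result gives $\gamma_1=a$.

The annihilation-pole condition [11,13] states that $2\pi i$ times the residue of $F_N$ at $\beta_2=\beta_1+i\pi$ equals $1\pm\mathsf S\cdots\mathsf S$ applied to $(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle)\otimes F_{N-2}$. Each $\mathsf S$ is a phase times $(\beta-i\pi\mathsf P)/(\beta-i\pi)$, where $\mathsf P$ is the permutation. When the pair lies at a large distance $L$ from the other spinons, its up-up component therefore has a residue of norm $\sim\|\Sigma^-F_{N-2}\|/2L$.

To compare this with (19), restore the phase of $z$. This replaces $z$ by $A/a$, where $A$ is the analytic function of [6,8] with $A(i\pi)=1$. Then $f_2=z/(2\cosh\frac{\beta_2-\beta_1}2)$ has a residue of modulus $1/a$. The proof of (19) for $m=2$ also applies when $\beta_2-\beta_1$ lies on a small circle about $i\pi$. It yields the norm just found, multiplied by $\gamma_n/(a\gamma_{n-1})$. Hence $\gamma_n=a^n$.

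The functional equation of $A$ (see [13]) gives $\Gamma(\frac14)|A(\frac{i\pi}2)|=(2\pi)^{3/4}a$. With this, summing the residues in (3) for $n=2$ yields half the coefficient printed in [8]. This agrees with the independent derivation in [9].

In the same way, summing the residues in $u_3$ makes the four-spinon constant explicit. With $\rho_j=\beta_j/2\pi$ and $\rho_{ji}=\rho_j-\rho_i$,
$$c_2=\frac1{128\pi^3a^4}\int_0^\infty\!\!\int_0^\infty d\rho_{21}\,d\rho_{32}\;\frac{e^{\pi(\rho_1+\rho_2+\rho_3)}\,e^{-\sum_{i<j}I(\rho_{ji})}}{\big(\sum_je^{2\pi\rho_j}\big)^{1/2}}\sum_{l=1}^3|h_l|^2,$$
$$h_l=\sum_{j=1}^3\frac{e^{-\pi\rho_j}}{\prod_{i\ne j}\sinh\pi\rho_{ji}}\sum_{q=0}^\infty\prod_{i<l}\big(q-\tfrac12+\mathrm i\rho_{ji}\big)\prod_{i>l}(q+\mathrm i\rho_{ji})\prod_{i=1}^3\frac{\Gamma(q-\frac12+\mathrm i\rho_{ji})}{\Gamma(q+1+\mathrm i\rho_{ji})}.$$

## V. Discussion and conclusion

We have shown that the resemblance noticed in [7] becomes exact proportionality, for every spinon number, at the threshold and at the antiferromagnetic point. The constant of proportionality is different in the two limits. For four spinons,
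$$\lim_{\omega\downarrow\omega_l}\frac{S_4}{S_2}=c_2\quad(0<k<\pi),\qquad\lim_{\omega\downarrow0}\frac{S_4(\omega,\pi)}{S_2(\omega,\pi)}=2c_2 .$$
The factor 2 arises because at $k=\pi$ the extra pair can accompany either of two soft spinons.

In the limit (iii), $S_2$ vanishes, and all higher sectors have the shape of $S_4$. The amplitudes can be read off from published data. In our notation, the first-moment identity of [9] is $\int\omega S_{2n}\,d\omega/2\pi=nw_n\sin^2\frac k2$, while the total first moment is $\frac83(\ln2-\frac14)\sin^2\frac k2$. The fractions 71.30% and 23.04% reported there give $w_1\approx0.843$ and $w_2\approx0.136$. Thus, near zero momentum,
$$S_4\approx\frac{2.23\,k^2}{\Omega\Lambda^2},\qquad\frac{S_6}{S_4}\to\frac{2w_2}{w_1}\approx0.323 .$$

The size of the $c_n$ can be bounded with one further input, which we do not prove. Consider the imaginary-time autocorrelation function
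$$G(\tau)=\int_0^{2\pi}\frac{dk}{2\pi}\int\frac{d\omega}{2\pi}\,e^{-\omega\tau}S(\omega,k).$$
Field theory [15] gives $G(\tau)\sim(2\pi)^{-3/2}\sqrt{\ln\tau}/(\pi\tau)$. On the other hand, rescale $\omega$ and $k-\pi$ by $\tau$. Positivity of the $S_{2n}$, eq. (8) and Fatou's lemma then give
$$\liminf_{\tau\to\infty}\frac{\tau\,G(\tau)}{\sqrt{\ln\tau}}\ge\frac{\sqrt2\,a^2}{4\pi^2}\Big(\sum_nc_n\Big)^2 .$$
If the field-theory amplitude is accepted, it follows that
$$\sum_{n\ge1}c_n\le\frac1{\pi^{1/4}a}\approx1.085 .\tag{22}$$
All the higher threshold amplitudes together are then at most 8.5% of the two-spinon one. By contrast, the integrated weight of $S_4$ alone is about 30% of that of $S_2$ [9]. The number $\pi^{1/4}a\approx0.922$ matches the one-kink normalization $Z_0$ used in [16], which suggests that (22) is an equality.

We have not proved that equality. Our estimates are for fixed $n$ and do not justify exchanging the limits with the sum over sectors. We have also not evaluated $c_2$ numerically or determined the corrections to (7)–(9), which we expect to decay only logarithmically. Finally, the narrow regions $\omega-\omega_l=O(\omega^3)$ next to the gapless points, where (7) must cross over to (8) or (9), remain to be described.
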